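\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{\bf Long Range Scattering for the Maxwell-Schr\"odinger System with Almost No Decay of the Asymptotic Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Cauchy problem at infinite time for the Maxwell-Schr\"odinger system in three space dimensions, in the Coulomb gauge, for large asymptotic data with an arbitrarily small spatial weight. Let $\sigma>0$. We assume that the Schr\"odinger datum satisfies $\langle x\rangle^\sigma u_+\in L^2$ and that $|\hat u_+(\xi)|\le C|\xi|^{-5/2-\sigma}$ for $|\xi|>1$. The electromagnetic datum need only have $\sigma$ derivatives and a weight of order $\sigma$ beyond finite energy. There is no support condition. We construct a global finite energy solution which converges, in the energy norm and at a power rate, to an explicit modified free evolution. The proof uses the conservation laws, test functions built from magnetic resolvents, and a Morawetz estimate near the light cone.
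\end{abstract}

\noindent AMS Classification: Primary 35P25. Secondary 35B40, 35Q40, 35Q61.

\noindent Key words: Maxwell-Schr\"odinger system, modified wave operators, slowly decaying data.

\section{Introduction}

We consider the scattering problem for the Maxwell-Schr\"odinger (MS) system in $\R^{3+1}$, which couples a charged Schr\"odinger field $u$ to its own electromagnetic field. In the Coulomb gauge it reads
\begin{equation}\label{MS}
i\partial_tu=-\tfrac12\Delta_Au+gu,\qquad \Box A=PJ,\qquad \nabla\cdot A=0 .
\end{equation}
Here $\nabla_A=\nabla-iA$, $\Delta_A=\nabla_A^2$, $\Box=\partial_t^2-\Delta$, $P$ is the projection on divergence free fields, and
\[
g=g(u)=(4\pi|x|)^{-1}*|u|^2,\qquad J=\im \bar u\nabla_Au .
\]
With $\partial=(\partial_t,\nabla)$, the sum of the mass and twice the energy is
\[
\cE=\|u\|_2^2+\|\nabla_Au\|_2^2+\|\nabla g\|_2^2+\|\partial A\|_2^2 .
\]
A \emph{finite energy solution} is a distribution solution with $(u,A,\partial_tA)$ bounded and weakly continuous from $\R$ to $H^1\times\dot H^1\times L^2$, where $\dot H^1\subset L^6$. Weak solutions of finite energy go back to \cite{GNS}. We use one result on the Cauchy problem \cite{NW,BT}: data in $H^2\times H^2\times H^1$ satisfying the gauge condition give rise to a unique global solution, which is continuous in that space and conserves $\cE$. We call these solutions \emph{regular}.

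The system is of long range type, so that the free evolution has to be corrected by a phase before it can be compared with $u$. Let $(u_+,A_+,\dot A_+)$ be the asymptotic state, and let $w_+=Fu_+$ be the Fourier transform of $u_+$. For small data, modified wave operators were obtained by Tsutsumi \cite{T} under a support condition on $w_+$, and by Shimomura \cite{S} without it. Ginibre and Velo then treated three cases of large data.
\begin{itemize}
\item In \cite{GV1}, $u_+$ is large and $(A_+,\dot A_+)=0$. One needs $w_+\in H^{m+1}$ and $\xi w_+\in H^m$ for some $m>5/2$.
\item In \cite{GVs}, the field is large and $u_+$ is small. One needs in particular $w_+\in H^3$.
\item In \cite{GV2}, both are large. One needs $w_+\in H^5$, $\xi w_+\in H^4$, and a support condition which keeps the particle away from the light cone.
\end{itemize}
Uniqueness is studied in \cite{GVu} and the Lorenz gauge in \cite{LW}. Since regularity of $w_+$ means decay of $u_+$, the three results above use weights of order at least $3$. For the simpler Hartree equation with Coulomb potential, Nakanishi \cite{N2} reached all orders larger than the scaling critical value $1/2$.

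We show here that for the MS system a weight of any positive order is enough, both for $u_+$ and for the field, provided $w_+$ obeys a pointwise bound at velocities larger than that of light. The data may be large and there is no support condition. The free field is then itself of long range, and its contribution to the phase may grow like a power of $t$.

At this level we do not solve an auxiliary system by contraction. We use compactness, and we turn weak convergence into strong convergence by means of the conservation laws. That scheme is due to Nakanishi \cite{N1} for short range equations. We make it quantitative, in the manner of a relative energy argument. The change of variables and the Coulomb part of the phase are those of \cite{GV1,GVs}, and the rest of the phase follows the prescription of Dollard \cite{D}. Extracting the asymptotics by pairing with approximate solutions is in the spirit of \cite{IT}.

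The result has limitations. The solutions are weak solutions, and we do not prove uniqueness. We reach neither the full energy space nor the weighted space without the pointwise bound. Finally, that bound requires more decay at large velocities than \cite{GV1,GV2}, so our class of data does not contain theirs entirely.

Section 2 explains the method and states the result. Section 3 contains linear estimates. Sections 4 and 5 give a priori estimates for the Maxwell and Schr\"odinger parts of a regular solution. In Section 6 we estimate solutions with a large final time uniformly in that time, and in Section 7 we pass to the limit.

We write $\|\cdot\|_r$ for the norm in $L^r(\R^3)$, $\|f;X\|$ for the norm in a space $X$, $\langle\cdot,\cdot\rangle$ for the scalar product in $L^2$, and $\jv=(1+|v|^2)^{1/2}$. The ball of radius $\rho$ centered at the origin is $B_\rho$. Constants $C$ may depend on $\sigma$, on the norms of the asymptotic state and on an upper bound for $\cE$. A constant $C$ occurring as an exponent is absolute.

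\section{Heuristics and formal computations}

Let $U(t)=\exp(it\Delta/2)$. Then $U(t)=MDFM$, where $M=\exp(ix^2/2t)$ and $(Df)(x)=(it)^{-3/2}f(x/t)$. For a function of space time, set $\check f(t,v)=f(t,tv)$. We define
\[
u=MDw,\qquad b=t\check A,\qquad V=\check g-v\cdot\check A,\qquad \Pi_b=iv+t^{-1}\nabla_b .
\]
Then $\nabla_Au=MD\,\Pi_bw$, $\check g=t^{-1}g(w)$ and $\check J=t^{-3}\im\bar w\,\Pi_bw$. The Schr\"odinger equation becomes
\[
i\partial_tw=-(2t^2)^{-1}\Delta_bw+Vw .
\]
Given a time $T$, we remove $V$ by passing to the radial (Fock-Schwinger) gauge:
\begin{equation}\label{gauge}
\varphi(t)=\int_T^tV(s)\,ds,\qquad z=e^{i\varphi}w,\qquad \beta=b+\nabla\varphi .
\end{equation}
A direct computation gives
\begin{align}
i\partial_tz&=-(2t^2)^{-1}\Delta_\beta z,\label{zeq}\\
\partial_t\beta&=t\,(\partial_tA+\nabla g-v\times\curl A)(t,tv).\label{force}
\end{align}
The second identity holds for arbitrary potentials $(g,A)$.

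We next define the asymptotic phase. Let $K(t)=|\nabla|^{-1}\sin(t|\nabla|)$ and
\begin{gather*}
A_0(t)=\cos(t|\nabla|)A_++K(t)\dot A_+,\\
J_+(t,x)=t^{-3}(v|w_+|^2)(x/t),\qquad A_*(t)=\int_t^\infty K(s-t)PJ_+(s)\,ds .
\end{gather*}
We shall see that the last integral converges in $L^1_{loc}$. By homogeneity, $t\check A_*(t)=A_*(1)$. We set
\begin{equation}\label{phase}
\phi(t)=\Phi\ln t-\int_1^tv\cdot\check A_0(s)\,ds,\qquad \Phi=g(w_+)-v\cdot A_*(1).
\end{equation}
This phase depends only on the asymptotic state. Our main result is the following.

\begin{proposition}\label{main}
For every $\sigma>0$ there is $\lambda>0$ with the following property. Let $w_+=Fu_+$ satisfy
\begin{equation}\label{Hu}
w_+\in H^\sigma,\qquad |w_+(v)|\le C|v|^{-5/2-\sigma}\quad\text{for }|v|>1 .
\end{equation}
Let $(A_+,\dot A_+)\in\dot H^1\times L^2$ be real and divergence free, with
\begin{equation}\label{HA}
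\nabla A_+,\ \dot A_+\in H^\sigma\cap\langle x\rangle^{-\sigma}L^2 .
\end{equation}
Then \eqref{MS} has a finite energy solution $(u,A)$, defined for all times, such that for $t\ge1$
\begin{equation}\label{conv}
\|u(t)-U(t)F^{-1}e^{-i\phi(t)}w_+;H^1\|+\|\partial(A-A_0)(t)\|_2\le Ct^{-\lambda}.
\end{equation}
\end{proposition}

The idea of the proof is as follows. Let $\cD(t)$ be the squared distance, in the energy norm, between a solution and its expected asymptotic form. Since $\cE$ is conserved, the variation of $\cD$ is that of the scalar product of the solution with the asymptotic form. The Maxwell part of that scalar product converges at a fixed power rate (Proposition \ref{field}).

For the Schr\"odinger part we work on an interval $[T,2T]$. The energy only gives $\beta=O(T^{1/2})$ in $L^2_{loc}$. This is exactly critical for \eqref{zeq}, whose natural length scale is $T^{-1/2}$. We therefore split the potential according to the time at which its source is located.
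\begin{itemize}
\item The current at times up to $T^{1+1/30}$ produces a phase which is H\"older continuous in $L^1$. Its effect on $z$ is small by a fixed power of $T$.
\item The later current produces a free wave. Its phase is again regular for $|v|<1$, but we have no such estimate for $|v|>1$. On the other hand, its energy is bounded by $\cD(T^{1+1/30})$.
\end{itemize}
With the pointwise bound in \eqref{Hu}, the variation of $\cD$ over $[T,2T]$ is then essentially at most $C\,\cD(T)^{1/2}\,\cD(T^{1+1/30})^{1/2}$. Because the second time is much later than the first, a bound $\cD(t)\le t^{-\alpha}$ improves itself, however large $C$ is and however small $\alpha$ is.

The two regularity statements on the phase are Lemmas \ref{near} and \ref{inside}. The estimate on $[T,2T]$ is Proposition \ref{block}, and the bound on $\cD$ is Proposition \ref{uniform}.

\section{Notation and preliminary estimates}

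We measure the regularity of phases by
\[
\osc_\rho(h;f)=\sup_{|y|\le h}\|f(\cdot+y)-f;L^1(B_\rho)\| .
\]
We pass from a phase to its exponential by $|e^{ia}-e^{ia'}|^2\le2|a-a'|$. Let $\eta_h=h^{-3}\eta_1(\cdot/h)$ be a radial nonnegative mollifier supported in $B_h$. By the Minkowski inequality, in any weighted $L^2$ norm,
\begin{equation}\label{moll}
\|\eta_h*f-f\|+h\|\nabla\eta_h*f\|\le C\sup_{|y|\le h}\|f(\cdot+y)-f\| .
\end{equation}
The diamagnetic and Sobolev inequalities show that $\cE$ controls $\|u;H^1\|$, $\|A\|_6$, $\|g\|_6$, and $\|J\|_r$ for $1\le r\le3/2$.

The first three lemmas concern the wave equation with a source in $L^1$. The sources are also assumed to lie in $L^q$ for some $q>1$, locally uniformly in time, but that norm does not enter the estimates.

\begin{lemma}\label{kernel}
Let $\rho\ge1$, $0<t<s$, and $f(v)=(K(s-t)Pj)(tv)$. Then
\begin{equation}\label{k1}
\|f;L^1(B_\rho)\|\le C\rho^2(ts)^{-1}\|j\|_1 .
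\end{equation}
If $s\ge2t$, then also
\begin{equation}\label{k2}
\|f;L^1(B_\rho)\|\le C\rho^2(ts)^{-1}\int_{||y|-s|\le2\rho t}|j(y)|\,dy+C\rho^3s^{-2}\|j\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $K(\tau)$ is $k_\tau=(4\pi\tau)^{-1}\delta(|x|-\tau)$. By Newton's theorem, the kernel of $K(\tau)(-\Delta)^{-1}$ is $\tau/(4\pi\max(\tau,|x|))$. Hence, with $\omega=x/|x|$, the kernel of $K(\tau)P$ is
\begin{equation}\label{KP}
(1-\omega\otimes\omega)\,k_\tau+\tau\,1_{|x|>\tau}\,\nabla^2(4\pi|x|)^{-1}.
\end{equation}
Each term gives mass at most $Cr^2/(r+\tau)$ to any ball of radius $r$. For $r=\rho t$ and $\tau=s-t$ we have $r+\tau\ge s$, which gives \eqref{k1}. For \eqref{k2}, note that the first term only involves $y$ in the indicated shell, and that the second is bounded by $C\tau^{-2}$.
\end{proof}

\begin{lemma}\label{near}
Let $0<T\le t_1\le t_2\le2T$, $\Lambda\ge4$, and $\|j(s)\|_1\le1$ for all $s$. Then
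\[
Z(v)=\int_{t_1}^{t_2}dt\int_t^{\Lambda T}ds\,(K(s-t)Pj(s))(tv)
\]
satisfies $\|Z(\cdot+a)-Z\|_1\le C\Lambda^3|a|^{1/3}$ for all $a\in\R^3$.
\end{lemma}

\begin{proof}
The statement is a bound in the Besov space $\dot B^{1/3}_{1,\infty}$. The operator $P$ is bounded in that space and commutes with dilations, so we may omit it.

Fix a source point $(s,y)$. Let $p=y/s$, and take $r=s/t-1$ as the variable of integration. Then $\int k_{s-t}(tv-y)\,dt=s^{-1}\mu$, where $\mu$ is the measure in $v$ given by
\[
\int f\,d\mu=\frac1{4\pi}\int_{r_1}^{r_2}\!\int_{S^2}\tilde f(r,\omega)\,r\,d\omega\,dr,\qquad \tilde f(r,\omega)=f\big(p+r(p+\omega)\big),
\]
for some $0\le r_1\le r_2\le\Lambda$. Since $\int_T^{\Lambda T}ds/s\le\Lambda$, it suffices to show that $\mu(\cdot+a)-\mu$ has total variation at most $C\Lambda^2|a|^{1/3}$, uniformly in $p$. We may assume that $|a|\le1$.

Let $\nu(\omega)=(1+p\cdot\omega)/(1+|p|)$ and $0<\eps\le1$. We split $\mu$ by a smooth cutoff in $\nu/\eps$. The set $\{|\nu|\le2\eps\}$ has area at most $C\eps$, so the corresponding part of $\mu$ has mass at most $C\Lambda^2\eps$.

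Where $|\nu|\ge\eps$, we write a unit vector $e$ as $e=c\,(p+\omega)+X$, with $c=e\cdot\omega/(1+p\cdot\omega)$. Then $X$ is tangent to the sphere, and
\[
r\,e\cdot\nabla f=rc\,\partial_r\tilde f+X\cdot\nabla_\omega\tilde f,\qquad |c|+|X|\le C\eps^{-1},\quad|\nabla_\omega X|\le C\eps^{-2}.
\]
Integration by parts in $r$ and $\omega$ shows that the gradient of this part of $\mu$ has total variation at most $C\Lambda\eps^{-2}$. The choice $\eps=|a|^{1/3}$ completes the proof.
\end{proof}

\begin{lemma}\label{inside}
Let $0<T\le t_1\le t_2\le2T$, $s\ge4T$, and $0<h\le d\le1/4$. Then the function $Z(v)=\int_{t_1}^{t_2}(K(s-t)Pj)(tv)\,dt$ satisfies
\[
\osc_{1-2d}(h;Z)\le Chd^{-3}s^{-1}\int_{||y|-s|\le4T}|j(y)|\,dy+CTs^{-2}\|j\|_1 .
\]
\end{lemma}

\begin{proof}
The second term of \eqref{KP} yields the last term. For $|v|\le1-d$, the function $t\mapsto t+|tv-y|$ has derivative at least $d$. The first term of \eqref{KP} therefore contributes $\int G_y(v)j(y)\,dy$, where
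\[
G_y(v)=\frac{1-\omega\otimes\omega}{4\pi(s-t_*)(1+v\cdot\omega)},\qquad \omega=\frac{t_*v-y}{s-t_*},
\]
if the equation $t+|tv-y|=s$ has a root $t_*\in[t_1,t_2]$, and $G_y(v)=0$ otherwise. A root can exist only if $||y|-s|\le4T$. The region where it exists is bounded by the two spheres $|t_iv-y|=s-t_i$, whose area inside $B_1$ is at most $C$. In that region $\nabla t_*=-t_*\omega/(1+v\cdot\omega)$, so that $|G_y|\le C/(sd)$ and $|\nabla G_y|\le C/(sd^3)$. Hence $\nabla G_y$ has total variation at most $C/(sd^3)$ in $B_{1-d}$.
\end{proof}

The last lemma concerns magnetic resolvents. Let $B$ be a ball, let $\beta\in L^6(B)$ be real, and let $\ell>0$. We denote by
\[
R=R(\beta,\ell)=(1-\ell^2\Delta_\beta)^{-1}:H^{-1}(B)\to H_0^1(B)
\]
the Dirichlet resolvent. By the diamagnetic inequality (see \cite{HS}), $|Rf|\le Y_\ell*|f|$, where $Y_\ell=(4\pi\ell^2|v|)^{-1}e^{-|v|/\ell}$.

\begin{lemma}\label{res}
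Let $k,n$ be positive functions on $\R^3$ with $|\nabla\ln k|,|\nabla\ln n|\le(4\ell)^{-1}$. The following estimates hold in the norm of $L^2(B)$, with absolute constants.

(1) If $y=R(f_0+\ell\nabla_\beta\cdot f_1)$, then $\|ny\|+\ell\|n\nabla_\beta y\|\le C(\|nf_0\|+\|nf_1\|)$.

(2) If $|f|\le k$, then $|Rf|+\ell^2|\Delta_\beta Rf|\le Ck$.

(3) Let $f\in H_0^1(B)$ satisfy $|f|+\ell^2|\Delta_\gamma f|\le k$ for some real $\gamma\in L^6(B)$. Then $\ell\|nR(X\cdot\nabla_\gamma f)\|\le C\|nkX\|$ for all $X\in L^6(B)$.

(4) If $\beta$ is a $C^1$ function of $t$ with values in $L^6(B)$ and $|f|\le k$, then $\|n(\partial_tR)f\|\le C\ell\|nk\,\partial_t\beta\|$.
\end{lemma}

\begin{proof}
By scaling we take $\ell=1$. Part (1) follows by pairing the equation for $y$ with $n^2y$. Part (2) follows from $Y_1*k\le Ck$ and $\Delta_\beta R=R-1$.

For Part (3), we pair $\Delta_\gamma f$ with $\vartheta^2f$, where $\vartheta$ is a cutoff around a unit cube $Q$ with center $v_Q$. This gives $\|\nabla_\gamma f;L^2(Q)\|\le Ck(v_Q)$, and therefore
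\[
\|X\cdot\nabla_\gamma f;L^1(Q)\|\le C\|kX;L^2(Q)\| .
\]
Since $Y_1\in L^2$, convolution with $Y_1$ maps $L^1(Q)$ to $L^2(Q')$ with norm at most $C\exp(-|v_Q-v_{Q'}|)$. We sum over a lattice of cubes by the Young inequality.

Part (4) follows from Parts (1)--(3) and from
$\partial_tR=-iR(\partial_t\beta\cdot\nabla_\beta+\nabla_\beta\cdot\partial_t\beta)R$.
\end{proof}

\section{Asymptotics of the Maxwell field}

In this section $(u,A)$ is any regular solution. We first pair the current with a spherical wave. The bound $O(1)$ in the next lemma would be immediate, and the point is the gain of a power.

\begin{lemma}\label{cone}
Let $\eta\in C_0^\infty(B_1)$ be radial, with $|\eta|\le1$, and let $\Psi(t)=K(t)\eta$. For $2\le T\le T'\le2T$,
\[
\Big|\int_T^{T'}\!\!\int\Psi\curl J\,dx\,dt\Big|\le CT^{-1/100}.
\]
\end{lemma}

\begin{proof}
We may assume that $T$ is large. Let $r=|x|$ and $\kappa=T^{1/50}$. On $[T,2T]$, the function $r\Psi$ depends only on $r-t$. It is supported in the shell $\Sigma_t=\{|r-t|\le1\}$, and $|\Psi|+|\partial\Psi|\le C/T$.

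Let $\{\chi_j(x/r)\}$ be a smooth nonnegative partition of unity on the sphere, adapted to caps of radius $T^{-1/2}$ with bounded overlap. Let $\vartheta$ be a radial cutoff at scale $T$, equal to $1$ for $T/2\le r\le3T$ and supported in $T/4\le r\le4T$. Since $\partial_t|u|^2+\nabla\cdot J=0$ and $\sum_j|\nabla(\vartheta\chi_j)|\le CT^{-1/2}$, we have
\[
\sum_j\ \sup_{T\le t\le2T}\int\vartheta\chi_j|u|^2\,dx\le CT^{1/2}.
\]
Let $\chi$ be the sum of those $\chi_j$ for which the supremum exceeds $\kappa^{-24}$. The support of $\chi$ has area at most $C\kappa^{24}T^{-1/2}=C/\kappa$.

\medskip\noindent\emph{Contribution of $\chi\Psi$.} We have $\|\partial(\chi\Psi)\|_2\le C\kappa^{-1/2}$. Since $\Psi$ is radial, $\Box(\chi\Psi)=-\Psi\Delta\chi$, and the $L^2$ norm of this function is at most $CT^{-1}\kappa^{-1/2}$. Using $\curl J=\Box\curl A$, we obtain for a constant vector $e$
\begin{align*}
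\iint\chi\Psi\,e\cdot\curl J={}&\Big[\int\partial_tA\cdot\curl(\chi\Psi e)-\partial_t(\chi\Psi)\,e\cdot\curl A\Big]_T^{T'}\\
&+\iint\Box(\chi\Psi)\,e\cdot\curl A .
\end{align*}
This is $O(\kappa^{-1/2})$.

\medskip\noindent\emph{Contribution of $(1-\chi)\Psi$.} Let $m=\vartheta(1-\chi)$ and $\tilde u=mu$. After an integration by parts, this contribution is at most
\[
CT^{-1/2}+CT^{-1}\int_T^{2T}\!\!\int_{\Sigma_t}|\tilde u||\nabla_Au| .
\]
It is therefore enough to prove that
\begin{equation}\label{shellmass}
\int_T^{2T}\!\!\int_{\Sigma_t}|\tilde u|^2\le CT/\kappa .
\end{equation}
On each unit cube $Q$ we have $\|\tilde u;L^2(Q)\|\le C\kappa^{-12}$, and hence $\int_Q|\tilde u|^3\le C\kappa^{-12}\|\tilde u;H^1(Q)\|^2$. Thus $\|\tilde u\|_3\le C\kappa^{-4}$. It follows that the right side of
\[
(i\partial_t+\tfrac12\Delta)\tilde u=i\nabla\cdot(A\tilde u)+(\tfrac12A^2+g)\tilde u+\nabla m\cdot\nabla_Au+\tfrac12u\Delta m
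\]
is $O(\kappa^{-4})$ in $H^{-1}$. Let $y$ be the part of $\tilde u$ with frequencies at most $\kappa$. Then
\[
\|y;H^1\|\le C,\qquad\|\tilde u-y\|_2\le C\kappa^{-1},\qquad\|(i\partial_t+\tfrac12\Delta)y\|_2\le C\kappa^{-3}.
\]

We now use the Morawetz identity of \cite{LS} with a multiplier moving at the speed of light. Let $p=p_0((r-t)/\kappa)$, where $p_0$ is smooth and nondecreasing, $p_0=0$ on $(-\infty,-2]$, $p_0'=1$ on $[-1,1]$, and $p_0$ is constant on $[2,\infty)$. With primes denoting derivatives in $r$,
\begin{align*}
\frac d{dt}\int p\,(\im\bar y\,\partial_ry-|y|^2)={}&\int p'|\partial_ry-iy|^2+\int\frac pr\big(|\nabla y|^2-|\partial_ry|^2\big)\\
&-\frac14\int\Big(p'''+\frac{4p''}r\Big)|y|^2+O(\kappa^{-3}).
\end{align*}
The integral on the left is bounded. On the right, the second integral is nonnegative and the third is $O(\kappa^{-3})$. Since $|\partial_r|y||\le|\partial_ry-iy|$ and $T\ge\kappa^3$, we get
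\[
\int_T^{2T}\!\!\int_{|r-t|\le\kappa}|\partial_r|y||^2\le CT\kappa^{-2}.
\]
The one dimensional Sobolev inequality in $r$ gives
\[
\int_{\Sigma_t}|y|^2\le C\kappa^{-1}\|y\|_2^2+C\kappa\int_{|r-t|\le\kappa}|\partial_r|y||^2 ,
\]
and \eqref{shellmass} follows.
\end{proof}

\begin{proposition}\label{field}
Assume \eqref{HA} with $0<\sigma\le1/10$. For $3\le t\le t'$,
\[
\big|\langle\partial A,\partial A_0\rangle(t')-\langle\partial A,\partial A_0\rangle(t)\big|\le Ct^{-\sigma/2000}.
\]
\end{proposition}

\begin{proof}
Let $Y(\tau)=\int_t^{t'}K(\tau-s)PJ(s)\,ds$. This is the difference of the free waves having the Cauchy data of $A$ at $t'$ and at $t$. Therefore $\|\partial Y\|_2\le C$, and the quantity to be estimated is $\langle\partial Y,\partial A_0\rangle(\tau)$, for any $\tau$.

Let $|\tau|\le1$ and $0<\eps\le1$. We apply Lemma \ref{cone} to space time translates of the solution and sum over dyadic intervals. This gives
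\[
\|\eta_\eps*\curl Y(\tau)\|_\infty\le C\eps^{-3}t^{-1/100}.
\]
By the Biot-Savart law and the inequality $\||x|^{-2}*f\|_\infty\le C\|f\|_\infty^{1/3}\|f\|_2^{2/3}$, we obtain $\|\eta_\eps*Y\|_\infty\le C\eps^{-1}t^{-1/300}$. Also $\|Y-\eta_\eps*Y\|_2\le C\eps$. Hence, for $\rho\ge1$,
\[
\|Y(\tau);L^2(B_{3\rho})\|\le C\rho^{3/2}t^{-1/600}.
\]
Take $\chi\in C_0^\infty(-1,1)$ with integral $1$, and $\vartheta\in C_0^\infty(B_3)$ equal to $1$ on $B_2$. Let
\[
G=\chi(\tau)\,\vartheta(x/\rho)\,\eta_{1/\rho}*\partial A_0 .
\]
By \eqref{HA}, the wave equation and finite propagation speed,
\[
\|G-\chi\partial A_0;L^2(\R^4)\|\le C\rho^{-\sigma},\qquad\|\partial G;L^2(\R^4)\|\le C\rho .
\]
Integrating by parts in $\iint\partial Y\cdot G$, we find
\[
|\langle\partial Y,\partial A_0\rangle|\le C(\rho^{-\sigma}+\rho^{5/2}t^{-1/600}).
\]
It remains to take $\rho=t^{1/2000}$.
\end{proof}

\section{The Schr\"odinger function on a dyadic interval}

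Let again $(u,A)$ be a regular solution. Let $T$ be large, let $I\subset[T,2T]$ be an interval, and define $z,\beta$ by \eqref{gauge}. Then $z\in C(I,H^2_{loc})\cap C^1(I,L^2_{loc})$ and $\beta\in C^1(I,H^1_{loc})$. We fix
\[
0<\delta\le1/100,\qquad\ell=T^{-1/2-\delta},\qquad2\le L\le T^{1/20},
\]
and a function $k$ with $0<k\le L^3$ and $|\nabla\ln k|\le L^3$. In this section, norms without an index are taken in $L^2(B_L)$, and $n=\jv$. We call a quantity \emph{negligible} if it is bounded by $CL^CT^{-\delta}$.

\begin{proposition}\label{block}
Let $0<\eps\le e\le1$. Assume that $\beta=\gamma+b'+\nabla\varphi'$ on $I\times B_L$, with real $\gamma\in C^1(I,L^2(B_L))$ and real $\varphi'(t)\in H^1_{loc}$, and that on $I$
\begin{gather}
T^{-1/2}\|nk\gamma\|+T^{1/2}\|nk\,\partial_t\gamma\|\le\eps,\label{h1}\\
\ell^2\|b'\|^2+\osc_L(\ell;\varphi')\le T^{-6\delta}.\label{h2}
\end{gather}
Let $\psi\in C_0^\infty(B_{L-1})$ be independent of $t$, and assume that on $I$
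\begin{equation}\label{h3}
|\psi|\le k,\qquad T^{-1/2}\|n\nabla\psi\|\le\eps,\qquad\|z-\psi\|+\|\Pi_\beta z-iv\psi\|\le e .
\end{equation}
Then the values of $\langle z,\psi\rangle+\langle\Pi_\beta z,iv\psi\rangle$ at any two times in $I$ differ by at most $C\eps e+CL^CT^{-\delta}$.
\end{proposition}

\begin{proof}
By density, after changing $b'$ slightly and doubling the bounds \eqref{h1} and \eqref{h2}, we may assume that $\gamma\in C^1(I,L^6(B_L))$ and that each $\varphi'(t)$ is smooth. We use two resolvents on $B_L$:
\[
R=R(\beta(t),\ell),\qquad R_0=R(\gamma(t),T^{-1/2}).
\]
We set $f=R_0\psi$. The test function will be $Rf$.

\medskip\noindent\emph{Step 1: estimates of $f$.} We have $f-\psi=T^{-1}\Delta_\gamma f=T^{-1}R_0\nabla_\gamma\cdot\nabla_\gamma\psi$, and $T^{-1/2}\|n\nabla_\gamma\psi\|\le C\eps$. Parts (1), (2) and (4) of Lemma \ref{res} give
\begin{gather}
|f|+T^{-1}|\Delta_\gamma f|\le Ck,\label{f1}\\
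\|n(f-\psi)\|+T^{-1/2}\|n\nabla_\gamma f\|+T^{-1}\|n\Delta_\gamma f\|+T\|n\,\partial_tf\|\le C\eps .\label{f2}
\end{gather}

\medskip\noindent\emph{Step 2: comparison of $\beta$ with $\gamma$.} Define
\[
G=\eta_\ell*e^{-i\varphi'},\qquad\zeta=e^{i\varphi'}G,\qquad X=\nabla_{\beta-\gamma}\zeta=e^{i\varphi'}(\nabla-ib')G .
\]
By \eqref{moll} and \eqref{h2}, $\|1-\zeta\|+\ell\|X\|\le CT^{-3\delta}$. From $\nabla_\beta(\zeta f)=\zeta\nabla_\gamma f+fX$ we get
\[
(\Delta_\beta-\Delta_\gamma)f=\Delta_\beta\big((1-\zeta)f\big)+(\zeta-1)\Delta_\gamma f+X\cdot\nabla_\gamma f+\nabla_\beta\cdot(fX).
\]
We apply $\ell^2R$. For the first term we use $\ell^2R\Delta_\beta=R-1$, and for the others Parts (1) and (3) of Lemma \ref{res}. In view of \eqref{f1}, we obtain
\begin{equation}\label{f3}
\ell^2\|R(\Delta_\beta-\Delta_\gamma)f\|\le CL^3T^{-3\delta}.
\end{equation}
By \eqref{f2} and \eqref{f3}, $Rf-f=\ell^2R\Delta_\beta f$ is negligible in $L^2$. By \eqref{force}, $\|\partial_t\beta\|\le CLT^{-1/2}$. Hence $T(\partial_tR)f$ is also negligible, by Lemma \ref{res}(4).

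\medskip\noindent\emph{Step 3: the evolution equation.} Let $\chi\in C_0^\infty(B_L)$ equal $1$ on $B_{L-1}$, with $0\le\chi\le1$ and bounded derivatives. Let $m=\chi n^2$. By \eqref{zeq},
\[
i\partial_t(mz)=-(2t^2)^{-1}\Delta_\beta(mz)+t^{-2}\big(\nabla_\beta\cdot(z\nabla m)-\tfrac12z\Delta m\big).
\]
The scalar product of the last term with $Rf$ is at most $CL^CT^{-2}\ell^{-1}$. Together with Step 2, this gives
\begin{equation}\label{evol}
\frac d{dt}\langle R(mz),f\rangle=\Big\langle R(mz),\ \partial_tf-\frac i{2t^2}\Delta_\gamma f\Big\rangle+O(L^CT^{-1-\delta}).
\end{equation}

\medskip\noindent\emph{Step 4: subtraction of $\psi$.} By the definition of $\Pi_\beta$,
\begin{equation}\label{split}
mz=n^2\psi+r+it^{-1}\chi v\cdot\nabla_\beta z,\qquad r=\chi\big(z-\psi-iv\cdot(\Pi_\beta z-iv\psi)\big).
\end{equation}
We apply $R$ to the three terms.
\begin{itemize}
\item The image of the last term has norm at most $CL^CT^{-1}\ell^{-1}$, which is negligible.
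\item Since $\|n^{-1}r\|\le e$, we have $\|n^{-1}Rr\|\le Ce$.
\item The commutator $[R,n^2]=\ell^2R(4v\cdot\nabla_\beta+6)R$ has norm at most $CL\ell$. Moreover $\|n(R\psi-\psi)\|\le C\|n(f-\psi)\|+\|n(Rf-f)\|$.
\end{itemize}
Therefore $q=R(mz)-n^2\psi$ satisfies $\|n^{-1}q\|\le Ce$, up to a negligible term. Now \eqref{evol} can be written as
\[
\frac d{dt}\langle q,f\rangle=\Big\langle q,\partial_tf-\frac i{2t^2}\Delta_\gamma f\Big\rangle+\Big\langle\nabla_\gamma(n^2\psi),\frac i{2t^2}\nabla_\gamma f\Big\rangle+O(L^CT^{-1-\delta}).
\]
By \eqref{f2}, the right side is bounded by $C\eps e/T+CL^CT^{-1-\delta}$.

Finally, by \eqref{split} and Step 2, $\langle q,f\rangle=\langle r,f\rangle$ up to a negligible term. By \eqref{f2}, $\langle r,f\rangle=\langle r,\psi\rangle+O(\eps e)$. The function $\langle r,\psi\rangle$ differs from $\langle z,\psi\rangle+\langle\Pi_\beta z,iv\psi\rangle$ by a constant, and the result follows.
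\end{proof}

\section{The Cauchy problem at infinity}

We now assume \eqref{Hu} and \eqref{HA}. We may take $\sigma\le1/10$. We set $N=5/2+\sigma$ and $\delta=\sigma/500$. To each large $T$ we attach the parameters
\[
\Lambda=T^{1/30},\qquad L=T^{3\alpha/\sigma},\qquad h=T^{-1/2+\sigma/4},\qquad\eps_T=(\Lambda T)^{-\alpha/2}.
\]
The exponent $\alpha\in(0,\sigma/4000]$ depends only on $\sigma$. We choose it so small that $L^CT^{-\delta}\le T^{-2\alpha}$ for the finitely many absolute exponents $C$ which occur. We use the weight
\[
k(v)=C_0\big(\jv^{-N}+L^2(1-3/L-|v|)_+\big),
\]
with $C_0$ large in terms of the constant in \eqref{Hu}. For large $T$ it satisfies the conditions of Section 5.

By the Sobolev and H\"older inequalities, for any measurable set $\Omega$,
\begin{equation}\label{ui}
\int_\Omega|w_+|^2\le C|\Omega|^{2\sigma/3}.
\end{equation}
Since $\jv w_+\in L^2$, it follows that for all $a>0$
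\begin{equation}\label{layer}
\int_{||v|-1|\le a}\jv^2|w_+|^2\le Ca^{\sigma/2}.
\end{equation}

We first estimate the explicit phase.

\begin{lemma}\label{expl}
The integral defining $A_*$ converges in $L^1_{loc}$. For $\rho\ge1$, $t\ge1$ and $1\le t_1\le t_2\le2T$,
\begin{gather}
\osc_L(h;\Phi)\le CL^CT^{-\sigma/60},\label{e1}\\
\|\check A_0(t);L^2(B_\rho)\|\le C\rho\,t^{-1/2-\sigma},\qquad
\osc_L\Big(h;\int_{t_1}^{t_2}v\cdot\check A_0\,dt\Big)\le CL^CT^{-\sigma/4}.\label{e2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{k2} and \eqref{layer}, the contribution of $s\ge S\ge2t$ to $\check A_*(t)$ has norm at most $C\rho^3t^{-1}(t/S)^{\sigma/2}$ in $L^1(B_\rho)$. With \eqref{k1}, this proves convergence.

To prove \eqref{e1}, write $A_*(1)\ln2=\int_1^2\check A_*\,dt$. We use the last bound for $s\ge\Lambda$. For $s\le\Lambda$ we use Lemma \ref{near} and \eqref{k1}, noting that $\Lambda^3h^{1/3}\le T^{-1/40}$. The Coulomb term is covered by
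\begin{equation}\label{coul}
\osc_L(h;|v|^{-1}*f)\le CLh\|f\|_1 .
\end{equation}

By \eqref{HA} and the Hardy inequality, $\nabla A_+$ and $\dot A_+$ belong to $\dot H^{-\sigma}$. Thus $A_0$ is bounded in $\dot H^{1-\sigma}$, and $\|\check A_0(t);\dot H^{1-\sigma}\|\le Ct^{-1/2-\sigma}$. This gives \eqref{e2}, because $h^{1-\sigma}T^{1/2-\sigma}\le T^{-\sigma/4}$.
\end{proof}

The next lemma produces the function $\psi$ needed in Proposition \ref{block}.

\begin{lemma}\label{approx}
Let $\theta=\theta_1+\theta_2$, where $\theta_1$ and $\theta_2$ are real, $\theta_2=0$ on $B_{1-3/L}$, and
\[
\osc_L(h;\theta_1)\le CL^CT^{-7\delta},\qquad\int_{B_L}\jv^{2-2N}|\theta_2|\le C\eps_T^2 .
\]
Then there is $\psi\in C_0^\infty(B_{L-1})$ with $|\psi|\le k$ and
\begin{equation}\label{psi}
\|\jv(\psi-e^{-i\theta}w_+)\|_2+T^{-1/2}\|\jv\nabla\psi\|_2\le C\eps_T .
\end{equation}
\end{lemma}

\begin{proof}
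Let $w_1$ be the restriction of $w_+$ to the set
\[
\{1<|v|<L/2\}\cup\{|v|<1-5/L,\ |w_+|\le L\}.
\]
By \eqref{Hu} and \eqref{ui}, $\|\jv(w_+-w_1)\|_2\le CL^{-\sigma/3}\le C\eps_T$. Wherever $\theta_2\ne0$ we have $|w_1|\le C\jv^{-N}$. Hence
\[
\|\jv(e^{-i\theta}-e^{-i\theta_1})w_1\|_2\le C\eps_T .
\]
We take $\psi=\eta_h*(e^{-i\theta_1}w_1)$. Since $h\le1/L$, we have $|\psi|\le k$. By \eqref{moll} and $w_+\in H^\sigma$,
\[
\|\jv(\psi-e^{-i\theta_1}w_1)\|_2\le CL^C(T^{-7\delta/2}+h^\sigma)+C\|\jv(w_+-w_1)\|_2\le C\eps_T .
\]
Finally, $T^{-1/2}\|\jv\nabla\psi\|_2\le CLT^{-1/2}h^{-1}\le C\eps_T$.
\end{proof}

We now define the approximating solutions. Fix a large final time $t_0$. For $s>t_0$, set
\[
\tilde J(s,x)=s^{-3}\big(v\min(|w_+|^2,s^{1/4})\big)(x/s).
\]
Then, using \eqref{ui},
\begin{equation}\label{late}
|\tilde J|\le|J_+|,\qquad\|\tilde J-J_+\|_1\le Cs^{-\sigma/6},\qquad\|\tilde J\|_2\le Cs^{-11/8}.
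\end{equation}
Let $(u,A)$ be the regular solution with the following data at $t_0$.
\begin{itemize}
\item $w(t_0)$ is the function $\psi$ of Lemma \ref{approx} for $T=t_0$, $\theta_1=\phi(t_0)$ and $\theta_2=0$. This is allowed by Lemma \ref{expl}.
\item The data of $A$ are divergence free, belong to $H^2\times H^1$, and are within $t_0^{-2}$ in $\dot H^1\times L^2$ of those of the free wave $A_0+\int_{t_0}^\infty K(s-t)P\tilde J(s)\,ds$.
\end{itemize}
We put $\tilde J=J$ for $s\le t_0$. Then, for $t\le t_0$,
\begin{equation}\label{Arep}
A(t)=A_0(t)+E(t)+\int_t^\infty K(s-t)P\tilde J(s)\,ds,
\end{equation}
where $E$ is a free wave with $\|\partial E\|_2\le Ct_0^{-2}$.

It is important to compare $w$ with a function whose phase is generated by the true potential. We therefore define
\begin{gather*}
\theta(t)=\phi(t_0)-\int_t^{t_0}V(s)\,ds,\qquad W(t)=e^{-i\theta(t)}w_+,\\
\cD(t)=\|w-W\|_2^2+\|\Pi_bw-ivW\|_2^2+\|\nabla g\|_2^2+\|\partial(A-A_0)\|_2^2 .
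\end{gather*}
The function $\cD$ is continuous. At $t=t_0$ we have $\|b\|_6\le Ct_0^{1/2}$ and $\|\nabla g\|_2^2\le CL^C/t_0$. Hence \eqref{psi} and \eqref{late} give
\begin{equation}\label{final}
\cD(t_0)\le Ct_0^{-\alpha-\alpha/30}.
\end{equation}
In particular $\cE$ is bounded uniformly in $t_0$.

\begin{proposition}\label{uniform}
There is a time $T_*$, independent of $t_0$, such that for $T_*\le t\le t_0$ and $\rho\ge1$
\[
\cD(t)\le t^{-\alpha},\qquad\|\theta(t)-\phi(t);L^1(B_\rho)\|\le C\rho^4t^{-\alpha/2}.
\]
Furthermore, for each $T\in[T_*,t_0]$ the conclusion of Lemma \ref{approx} holds with $\theta=\theta(T)$.
\end{proposition}

\begin{proof}
Suppose that $\cD(t)\le t^{-\alpha}$ on an interval $[T_1,t_0]$, with $T_1$ large. We shall derive the other two statements on that interval, as well as
\begin{equation}\label{goal}
\cD(T_1)\le CT_1^{-\alpha-\alpha/60},
\end{equation}
with constants independent of $T_1$ and $t_0$. In view of \eqref{final}, the proposition then follows by continuity, once $CT_*^{-\alpha/60}\le1/2$.

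\medskip\noindent\emph{Step 1: the current.} Recall that $\check J=t^{-3}\im\bar w\,\Pi_bw$, while $\check J_+=t^{-3}\im\bar W(ivW)$. By the Cauchy-Schwarz inequality, \eqref{layer} and \eqref{late}, we have for all $s\ge T_1$ and $a>0$
\begin{gather}
\|\tilde J(s)-J_+(s)\|_1\le Cs^{-\alpha/2},\label{j1}\\
\int_{||y|-s|\le a}|\tilde J(s,y)|\,dy\le C\big(s^{-\alpha}+(a/s)^{\sigma/2}\big).\label{j2}
\end{gather}
The second estimate has the full power $s^{-\alpha}$, because $|w|^2+|\Pi_bw|^2$ is bounded by twice the sum of $\jv^2|w_+|^2$ and a function of integral at most $\cD$.

For $t\in[T_1,t_0]$ we also have $\||w|^2-|w_+|^2\|_1\le Ct^{-\alpha/2}$. From this, \eqref{Arep}, \eqref{j1} and \eqref{k1}, we obtain
\begin{equation}\label{Vphi}
\|V-\partial_t\phi;L^1(B_\rho)\|\le C\rho^4t^{-1-\alpha/2}.
\end{equation}
Integration gives the estimate of $\theta-\phi$.

\medskip\noindent\emph{Step 2: splitting of the potential.} Fix $T\in[T_1,t_0]$, with its parameters $\Lambda,L,h$. Let $\chi(v)$ be a smooth cutoff which vanishes for $|v|\le1-3/L$ and equals $1$ for $|v|\ge1-2/L$, with $|\nabla\chi|\le CL$. For $T'\in[T,t_0]$ and $T'\le t\le\min(2T',t_0)$, define
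\[
A^f(t)=\int_{\Lambda T'}^\infty K(s-t)P\tilde J(s)\,ds,\qquad\varphi^f(t)=-\int_{T'}^tv\cdot\check A^f(t')\,dt' .
\]
The function $A^f$ is a free wave. If $\Lambda T'\le t_0$, it has the Cauchy data of $A-A_0-E$ at time $\Lambda T'$. Otherwise \eqref{late} applies. In both cases
\begin{equation}\label{far1}
\|\partial A^f\|_2\le C(\Lambda T')^{-\alpha/2}.
\end{equation}
By \eqref{k2} and \eqref{j2}, for $\rho\ge1$,
\begin{equation}\label{far2}
\|\check A^f(t);L^1(B_\rho)\|\le Ct^{-1}\big(\rho^2(\Lambda T')^{-\alpha}+\rho^3\Lambda^{-\sigma/2}\big).
\end{equation}
We sum over dyadic $\rho\le2L$ and use $2N>5$. This gives
\begin{equation}\label{far3}
\int_{B_L}\jv^{2-2N}|\varphi^f(t)|\le C(\Lambda T')^{-\alpha}+CL^CT^{-\sigma/60}.
\end{equation}
We claim that the rest of the phase satisfies
\begin{equation}\label{reg}
\osc_L\Big(h;\int_{T'}^t(V+v\cdot\check A_0)\,dt'-\chi\varphi^f(t)\Big)\le CL^CT^{-1/40}.
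\end{equation}
By \eqref{Arep}, there are four contributions.
\begin{itemize}
\item The Coulomb term contributes at most $CLh$, by \eqref{coul}.
\item The wave $E$ contributes at most $CL^Ct_0^{-3/2}$, since $\|\check E\|_6\le Ct^{-1/2}t_0^{-2}$.
\item The sources with $s\le\Lambda T'$ contribute at most $CL^C\Lambda^3h^{1/3}$, by Lemma \ref{near} and \eqref{k1}.
\item The term $(1-\chi)\varphi^f$ contributes at most $CL^C(h+\Lambda^{-1})$. This follows from Lemma \ref{inside} with $d=1/L$, integrated over $s\ge\Lambda T'$ by means of \eqref{j2}. The differences of the factor $(1-\chi)v$ are controlled by \eqref{far2}.
\end{itemize}

\medskip\noindent\emph{Step 3: approximation of $W(T)$.} Let $T_2=\min(t_0,T^{1/\alpha})$. We write
\[
\theta(T)=\Phi\ln T_2-\int_1^Tv\cdot\check A_0\,dt-\int_T^{T_2}(V+v\cdot\check A_0)\,dt-\int_{T_2}^{t_0}(V-\partial_t\phi)\,dt .
\]
The first two terms are estimated by Lemma \ref{expl}. By \eqref{Vphi}, the last one has norm at most $CL^4T^{-1/2}$ in $L^1(B_{L+1})$. We cut $[T,T_2]$ into $O(\ln T)$ intervals with left endpoints $T'=2^jT$, and we apply Step 2 on each of them.

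Let $-\theta_2$ be the sum of the terms $\chi\varphi^f$, each evaluated at the right endpoint of its interval. Let $\theta_1=\theta(T)-\theta_2$. By \eqref{far3} and \eqref{reg}, and since $7\delta<\sigma/60$, the assumptions of Lemma \ref{approx} hold. We obtain a function $\psi$ satisfying \eqref{psi} with $e^{-i\theta}w_+=W(T)$.

\medskip\noindent\emph{Step 4: the interval $I=[T,\min(2T,t_0)]$.} Define $\varphi,z,\beta$ by \eqref{gauge}, and take $T'=T$ in Step 2. Then $\beta=\gamma+b'+\nabla\varphi'$, where
\[
\gamma=\chi\,(t\check A^f+\nabla\varphi^f),\qquad\varphi'=\varphi-\chi\varphi^f,\qquad b'=b-\chi t\check A^f+\varphi^f\nabla\chi .
\]
We check the assumptions of Proposition \ref{block}.

On the support of $\chi$ we have $k=C_0\jv^{-N}$. By \eqref{force} applied to $A^f$, and by \eqref{far1},
\[
\|\jv k\,\partial_t\gamma\|_2\le Ct^{-1/2}\eps_T .
\]
At time $T$, since $\jv^{1-N}\in L^3$,
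\[
\|\jv k\gamma(T)\|_2\le CT^{1/2}\|A^f\|_6\le CT^{1/2}\eps_T .
\]
Hence \eqref{h1} holds with $\eps=C\eps_T$.

By \eqref{k1} and \eqref{far2}, the functions $t(\check A-\check A_0)$ and $t\check A^f$ are $O(L^C\ln T)$ in $L^1(B_L)$. They are $O(T^{1/2})$ in $L^6$. By interpolation they are $O(L^CT^{1/3})$ in $L^2(B_L)$, and so is $\varphi^f$. With \eqref{e2} and \eqref{reg}, and since $\ell\le h$, we obtain
\[
\|b';L^2(B_L)\|\le CL^CT^{1/2-\sigma},\qquad\osc_L(\ell;\varphi')\le CL^CT^{-\sigma/4}.
\]
This gives \eqref{h2} for large $T$.

On $I$ we have $e^{i\varphi(t)}W(t)=W(T)$, and therefore
\begin{equation}\label{zW}
\|z-W(T)\|_2+\|\Pi_\beta z-ivW(T)\|_2\le2T^{-\alpha/2}.
\end{equation}
Together with \eqref{psi}, this gives \eqref{h3} with $e=CT^{-\alpha/2}$.

Now consider
\[
p(t)=\langle w,W\rangle+\langle\Pi_bw,ivW\rangle=\langle z,W(T)\rangle+\langle\Pi_\beta z,ivW(T)\rangle .
\]
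By \eqref{psi} and \eqref{zW}, replacing $W(T)$ by $\psi$ changes the increment of $p$ over $I$ by at most $C\eps_TT^{-\alpha/2}$. By Proposition \ref{block}, the increment of $p$ over $I$ is therefore bounded by
\begin{equation}\label{incr}
C\eps_TT^{-\alpha/2}+CL^CT^{-\delta}\le CT^{-\alpha-\alpha/60}.
\end{equation}

\medskip\noindent\emph{Step 5: the conservation law.} Expanding the squares in $\cD$, we find
\[
\cD(t)=\cE+\|\jv w_+\|_2^2+\|\partial A_0\|_2^2-2\re p(t)-2\langle\partial A,\partial A_0\rangle(t).
\]
The first three terms are constant in time. We sum \eqref{incr} over $T=2^jT_1\le t_0$, and we use Proposition \ref{field} for the last term. This gives
\[
\cD(T_1)\le\cD(t_0)+CT_1^{-\alpha-\alpha/60}+CT_1^{-\sigma/2000}.
\]
Together with \eqref{final}, this proves \eqref{goal}.
\end{proof}

\section{Wave operators and asymptotics for $(u,A)$}

It remains to return to the original variables and to let $t_0$ tend to infinity.

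\begin{proof}[Proof of Proposition \ref{main}]
We first show that the solutions of Section 6 satisfy \eqref{conv} on $[T_*,t_0]$, uniformly in $t_0$. Let $W_*=e^{-i\phi}w_+$. We treat separately the set $\{|v|\le\rho,\ |w_+|\le\rho\}$ and its complement. Proposition \ref{uniform}, \eqref{Hu} and \eqref{ui} give
\[
\|\jv(W-W_*)\|_2^2\le C(\rho^8t^{-\alpha/2}+\rho^{-\sigma}).
\]
For $\rho=t^{\alpha/20}$, this is $O(t^{-\alpha\sigma/20})$.

Next, $U(t)F^{-1}=MD\exp(-i\Delta/2t)$, and
\[
\|(\exp(-i\Delta/2t)-1)f\|_2\le t^{-1/2}\|\nabla f\|_2 .
\]
We apply this to $\psi$ and $v\psi$, where $\psi$ approximates $W(t)$ as in \eqref{psi}. With the bound on $\cD$, we obtain
\[
\|u-U(t)F^{-1}W\|_2+\|\nabla_Au-\nabla U(t)F^{-1}W\|_2\le Ct^{-\alpha/2}.
\]
Moreover $\|u\|_3^3=\int\nabla g\cdot\nabla|u|\le C\cD^{1/2}$, so that $\|Au\|_2\le Ct^{-\alpha/6}$. These estimates prove \eqref{conv} on $[T_*,t_0]$, with $\lambda=\alpha\sigma/40$. On $[1,T_*]$ it holds with a larger constant, because $\cE$ is bounded.

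Now let $t_0\to\infty$ along a sequence. The solutions $(u,A,\partial_tA)$ are bounded in $L^\infty(\R,H^1\times\dot H^1\times L^2)$. By the equations, $\partial_tu$ and $\partial_t^2A$ are bounded in $L^\infty(\R,H^{-1})$. By the Rellich and Ascoli theorems, a subsequence converges weakly in $H^1\times\dot H^1\times L^2$ at each time, and $(u,A)$ converges in $L^r_{loc}$ for $r<6$, locally uniformly in time.

The Coulomb potentials converge locally, since the mass at distance larger than $\rho$ contributes $O(1/\rho)$. The currents converge weakly-$*$ in $L^\infty(\R,L^{3/2})$, and hence so do their projections $PJ$. We can therefore pass to the limit in \eqref{MS}, and the limit is a finite energy solution. The phase $\phi$ does not depend on $t_0$, so \eqref{conv} is preserved by weak lower semicontinuity of the norms.
\end{proof}

\begin{remark}
Choosing such a solution for each asymptotic state defines a modified wave operator $(u_+,A_+,\dot A_+)\mapsto(u,A,\partial_tA)(0)$. Any such map is injective at the level of solutions. Indeed, by \eqref{conv}, $(u,A)$ determines $A_0$ and $|w_+|$, hence $\phi$, and hence $w_+$.
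\end{remark}

\begin{remark}
The pointwise bound in \eqref{Hu} does not conceal a decay assumption on $u_+$. Let $\langle x\rangle^\sigma f\in H^3$, with $0<\sigma\le1/2$. Write $f=\sum f_n$ by means of a smooth partition of unity invariant under $\mathbb Z^3$. Then $u_+=\sum\pm f_n$ satisfies \eqref{Hu} for almost every choice of signs.

To see this, let $\mu$ be a multi-index with $|\mu|\le3$, and let $2\le q<\infty$. By the Hausdorff-Young and Khinchin inequalities, the $L^q$ norm of $\sum_{|n|\sim\rho}\pm F\nabla^\mu f_n$ has expectation $O(\rho^{-\sigma})$. By the Bernstein inequality, its $L^\infty$ norm has expectation $O(\rho^{3/q-\sigma})$. This is summable over dyadic $\rho$ if $q>3/\sigma$.
\end{remark}

\begin{remark}
The pointwise bound is needed for the part of $A^f$ seen at velocities $|v|>1$, where Lemma \ref{inside} is not available. For that part our only gain is the factor $T^{-\alpha/60}$ in \eqref{incr}. This does not compensate for truncating the amplitude of a general $w_+\in H^\sigma$ when $\sigma$ is small. We do not know whether the bound can be removed, nor whether every state in $H^1\times\dot H^1\times L^2$ is attained with a suitable phase.
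\end{remark}

\begin{thebibliography}{99}
\bibitem{BT} I. Bejenaru, D. Tataru, Global wellposedness in the energy space for the Maxwell-Schr\"odinger system, Commun. Math. Phys. 288 (2009), 145--198.
\bibitem{D} J. D. Dollard, Asymptotic convergence and the Coulomb interaction, J. Math. Phys. 5 (1964), 729--738.
\bibitem{GV1} J. Ginibre, G. Velo, Long range scattering and modified wave operators for the Maxwell-Schr\"odinger system I. The case of vanishing asymptotic magnetic field, Commun. Math. Phys. 236 (2003), 395--448.
\bibitem{GVs} J. Ginibre, G. Velo, Long range scattering for the Maxwell-Schr\"odinger system with large magnetic field data and small Schr\"odinger data, Publ. RIMS 42 (2006), 421--459.
\bibitem{GV2} J. Ginibre, G. Velo, Long range scattering and modified wave operators for the Maxwell-Schr\"odinger system II. The general case, Ann. Henri Poincar\'e 8 (2007), 917--994.
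\bibitem{GVu} J. Ginibre, G. Velo, Uniqueness at infinity in time for the Maxwell-Schr\"odinger system with arbitrarily large asymptotic data, Port. Math. 65 (2008), 509--534.
\bibitem{GNS} Y. Guo, K. Nakamitsu, W. Strauss, Global finite-energy solutions of the Maxwell-Schr\"odinger system, Commun. Math. Phys. 170 (1995), 181--196.
\bibitem{HS} D. Hundertmark, B. Simon, A diamagnetic inequality for semigroup differences, J. Reine Angew. Math. 571 (2004), 107--130.
\bibitem{IT} M. Ifrim, D. Tataru, Global bounds for the cubic nonlinear Schr\"odinger equation (NLS) in one space dimension, Nonlinearity 28 (2015), 2661--2675.
\bibitem{LS} J. E. Lin, W. Strauss, Decay and scattering of solutions of a nonlinear Schr\"odinger equation, J. Funct. Anal. 30 (1978), 245--263.
\bibitem{LW} Y. Liu, T. Wada, Long range scattering for the Maxwell-Schr\"odinger system in the Lorenz gauge without any restriction on the size of data, J. Differential Equations 269 (2020), 2798--2852.
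\bibitem{NW} M. Nakamura, T. Wada, Global existence and uniqueness of solutions to the Maxwell-Schr\"odinger equations, Commun. Math. Phys. 276 (2007), 315--339.
\bibitem{N1} K. Nakanishi, Asymptotically-free solutions for the short-range nonlinear Schr\"odinger equation, SIAM J. Math. Anal. 32 (2001), 1265--1271.
\bibitem{N2} K. Nakanishi, Modified wave operators for the Hartree equation with data, image and convergence in the same space, Commun. Pure Appl. Anal. 1 (2002), 237--252.
\bibitem{S} A. Shimomura, Modified wave operators for Maxwell-Schr\"odinger equations in three space dimensions, Ann. Henri Poincar\'e 4 (2003), 661--683.
\bibitem{T} Y. Tsutsumi, Global existence and asymptotic behavior of solutions for the Maxwell-Schr\"odinger equations in three space dimensions, Commun. Math. Phys. 151 (1993), 543--576.
\end{thebibliography}

\end{document}
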